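\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\mf}{\mathfrak}
\newcommand{\G}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\mathfrak{tr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Koszulity in infinite rank]{A short proof of Koszulity for the parabolic category over classical Lie algebras of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

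\begin{abstract}
Chen and Lam proved that the irreducible modules in the parabolic category $\cO$ over an infinite rank Lie algebra of type $\mf a,\mf b,\mf c$ or $\mf d$ have projective covers with finite Verma flags, and that $\cO$ and its super analogues are Koszul. We give a short proof. It rests on a dimension count, the K\"unneth formula, and the fact that the Koszul gradings of a finite-dimensional algebra form an affine space.
\end{abstract}

\maketitle

\section{Introduction}

Beilinson, Ginzburg and Soergel \cite{BGS} showed that the blocks of category $\cO$ for a complex semisimple Lie algebra are Koszul. Backelin \cite{Ba} treated blocks that are both parabolic and singular. Mazorchuk \cite{Ma} proved that the parabolic Verma modules in these blocks have linear projective resolutions, a property studied in general by \'Agoston, Dlab and Luk\'acs \cite{ADL}.

Super duality \cite{CL,CLW} identifies parabolic categories over classical Lie algebras of infinite rank with parabolic categories over Lie superalgebras. Chen and Lam \cite{ChL} constructed projective covers in these categories and proved their Koszulity. Leonard \cite{Le} obtained type $\mf a$ by tensor product categorification. In the non-parabolic setting, Coulembier and Penkov \cite{CP} constructed graded covers in which extensions between Verma and simple modules follow the Koszul pattern. More recently, Heidersdorf, Nehme and Stroppel \cite{HNS} extended the Koszulity criterion of \cite{ADL} to upper finite highest weight categories that already carry a grading. Their proof is an induction on syzygies followed by a limit of resolutions.

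We reprove the main theorem of \cite{ChL} in full, including its compatibility with truncation to every finite rank (Theorems \ref{thm:proj}, \ref{thm:main} and \ref{thm:super}). There are three steps.
\begin{enumerate}
\item A dimension count shows that the projective covers in finite rank are nested and that their union is projective.
\item The K\"unneth formula shows that a suitable grading in rank $n$ is Koszul in all ranks $k\le n$ at once.
\item The Koszul gradings in each rank form an affine space, so they can be chosen compatibly. The bar complex in infinite rank is then the union of those in finite rank.
\end{enumerate}
The only deep input for $\cO$ is Mazorchuk's theorem on finite-dimensional Lie algebras. It replaces the two deep inputs of \cite{ChL}, namely Backelin's theorem and Kazhdan--Lusztig parity, and Remark \ref{rem:input} derives it from them in a few lines. We need no $\mf u$-cohomology, no equivalence between categories of modules with Verma flags, no comparison of extension algebras, and no compatible system of minimal resolutions. The criteria of \cite{ADL,HNS} are not invoked.

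Several ideas come from earlier work. Projective covers appear as direct limits in \cite{Le}, and linear resolutions of Verma modules are used to pass between ranks in \cite{CP}. Proposition \ref{prop:corner} could also be deduced from \cite{ADL}; our proof is a bimodule form of the filtration arguments familiar from \cite{CPS2,BGS}. The description of gradings by an affine space of derivations is taken from the theory of Carnot gradings, see \cite{Co}.

Section \ref{sec:setup} fixes the setting and states the finite rank results that we use. Section \ref{sec:proj} carries out step (1), and Section \ref{sec:koszul} carries out steps (2) and (3).

\medskip
\noindent{\bf Notations.} The ground field is $\C$. We write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. The letter $k$ always denotes an element of $\N$, and a subscript $\infty$ is often omitted.

\section{Lie algebras and their parabolic categories}\label{sec:setup}

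This section recalls the setting of \cite{ChL}; see also \cite[Chapter 6]{CW}.

\subsection{Lie algebras}
Fix $m\in\Z_+$ and one of the types $\mf a,\mf b,\mf c,\mf d$. For $n\in\N$, let $\G_n$ be the direct sum of a central line $\C K$ and, according to the type,
\[
\mf{gl}(m+n),\quad \mf{so}(2m+2n+1),\quad \mf{sp}(2m+2n)\quad\text{or}\quad \mf{so}(2m+2n).
\]
Put $\G_\infty=\bigcup_n\G_n$. Index the usual diagonal basis elements $H_i$ by $i=-m,\dots,-1,1,\dots,n$. Set $E_i=H_i$ for $i<0$ and $E_i=H_i+K$ for $i>0$. This is the central extension used in \cite{ChL}, written in split form.

The \emph{coordinates} of a weight $\mu$ are the numbers $\mu_i=\mu(E_i)$. A weight of $\G_k$ becomes a weight of $\G_n$, $n\ge k$, by appending zero coordinates. Define $\ep_i$ by $\ep_i(E_j)=\delta_{ij}$ and $\ep_i(K)=0$. The positive roots are $\ep_i-\ep_j$ ($i<j$), together with $-\ep_i-\ep_j$ ($i<j$) in types $\mf b,\mf c,\mf d$, with $-\ep_j$ in type $\mf b$, and with $-2\ep_j$ in type $\mf c$. Consequently:
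\begin{equation}\label{eq:last}
\parbox{0.8\textwidth}{\emph{A nonempty sum of positive roots has a negative coordinate at the largest index that occurs in any summand.}}
\end{equation}
Write $\gamma\le\mu$ if $\mu-\gamma$ is a sum of positive roots. Choose $\rho$, real on the $H_i$, with $\rho(\alpha^\vee)=1$ for all simple roots $\alpha$. The Weyl group $W_n$ acts by $w\cdot\mu=w(\mu+\rho)-\rho$. A weight $\mu$ is \emph{dominant} if $(\mu+\rho)(\alpha^\vee)\ge0$ for all simple $\alpha$.

\subsection{Parabolic categories}
Let $n\in\N\cup\{\infty\}$. Let $X_n$ be the set of weights $\mu$ of $\G_n$ with finitely many nonzero coordinates such that $\mu(K)\in\frac12\Z$, $\mu_j\in\Z$ for $j>0$, and $\mu(\alpha^\vee)\in\Z$ for all roots $\alpha$. Fix a set $Y_1$ of simple roots of $\G_1$ that does not contain $\ep_{-1}-\ep_1$ (take $Y_1=\emptyset$ if $m=0$), and put
\begin{align*}
Y_n&=Y_1\cup\{\ep_j-\ep_{j+1}\mid 1\le j<n\},\\
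\cP_n&=\{\mu\in X_n\mid \mu(\alpha^\vee)\ge0\text{ for }\alpha\in Y_n,\ \ \mu_j\ge0\text{ for }j>0\}.
\end{align*}
We call $\mu\in X_n$ \emph{$Y_n$-dominant} if it satisfies the first of these two conditions.

Let $\mf l_n$ be the Levi subalgebra given by $Y_n$. For $\mu\in\cP_n$, let $L(\mf l_n,\mu)$ be the irreducible $\mf l_n$-module of highest weight $\mu$, let $\Delta_n(\mu)$ be the parabolic Verma module induced from it, and let $L_n(\mu)$ be the irreducible quotient of $\Delta_n(\mu)$. We have $L(\mf l,\mu)=\bigcup_nL(\mf l_n,\mu)$ and $\Delta(\mu)=\bigcup_n\Delta_n(\mu)$. A \emph{Verma flag} is a filtration whose sections are modules $\Delta_n(\mu)$.

The category $\cO_n$ consists of the $\G_n$-modules that are direct sums of $\mf l_n$-modules $L(\mf l_n,\mu)$ with $\mu\in\cP_n$, have finite-dimensional weight spaces, and have all their weights below finitely many elements of $\cP_n$. It is abelian, it contains the $\Delta_n(\mu)$, and its irreducible objects are the $L_n(\mu)$ \cite[Corollary 6.8]{CW}. The restricted dual $M\mapsto M^\vee$ is a duality on $\cO_n$ that fixes each $L_n(\mu)$. The modules $\Delta_n(\mu)^\vee$ are called \emph{costandard}.

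Suppose that $n<\infty$. A module in $\cO_n$ is the direct sum of its components for generalized central characters, and each component has finite length. By \eqref{eq:last}, a $Y_n$-dominant weight of $\G_n$ below an element of $\cP_n$ lies in $\cP_n$. So the finite length part of $\cO_n$ is the Serre subcategory of the usual parabolic category attached to an order ideal of weights. By the classical theory (\cite[Theorem 9.8]{Hu}, and \cite[Theorem 3.5]{CPS1} for order ideals), each $L_n(\mu)$ has a projective cover $P_n(\mu)$ in $\cO_n$ with a finite Verma flag, and
\begin{equation}\label{eq:BGG}
(P_n(\mu):\Delta_n(\nu))=[\Delta_n(\nu):L_n(\mu)],\qquad
\dim\Hom_{\G_n}(P_n(\mu),M)=[M:L_n(\mu)]
\end{equation}
for $\mu,\nu\in\cP_n$ and $M\in\cO_n$.

\subsection{Truncation}
Let $k\le n\le\infty$. For $M\in\cO_n$, put $\tr_kM=\bigoplus_{\gamma\in X_k}M_\gamma$. This is a $\G_k$-module, and it is exact in $M$. Applying \eqref{eq:last} to $\mu-\gamma$ gives
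\begin{equation}\label{eq:upper}
\gamma\in X_k,\quad \mu\in\cP_n,\quad \gamma\le\mu\quad\Longrightarrow\quad\mu\in\cP_k .
\end{equation}
The next lemma is standard (cf.\ \cite[Proposition 6.9]{CW}), and we include its proof.

\begin{lem}\label{lem:tr}
Let $k\le n\le\infty$ and $M\in\cO_n$.
\begin{itemize}
\item[(i)] The positive root vectors of $\G_n$ outside $\G_k$ annihilate $\tr_kM$. For every $\G_k$-submodule $N\subseteq\tr_kM$ we have $\tr_k(U(\G_n)N)=N$.
\item[(ii)] We have $\tr_kM\in\cO_k$. For $Z=\Delta,L$, the module $\tr_kZ_n(\mu)$ is $Z_k(\mu)$ if $\mu\in\cP_k$, and is zero otherwise.
\end{itemize}
\end{lem}

\begin{proof}
(i) For finite $n$, each weight $\gamma$ of $L(\mf l_n,\mu)$ has $\gamma_n\ge\mu_n\ge0$, and these weights are stable under permutations of the coordinates $1,\dots,n$. Hence all weights $\gamma$ of $M$ have $\gamma_j\ge0$ for $j>0$. Taking unions, the same holds for $n=\infty$. A positive root outside $\G_k$ has a negative coordinate at some $j>k$, which proves the first claim. By the PBW theorem, $U(\G_n)N$ is therefore spanned by $N$ and its images under nonempty products of negative root vectors outside $\G_k$. By \eqref{eq:last}, these images have no weights in $X_k$.

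(ii) If $\mu\notin\cP_k$, then $L(\mf l_n,\mu)$ and $Z_n(\mu)$ truncate to zero by \eqref{eq:upper}. Let $\mu\in\cP_k$. A nonzero submodule of $\tr_kL_n(\mu)$ generates $L_n(\mu)$, so it equals $\tr_kL_n(\mu)$ by (i). Thus $\tr_kL_n(\mu)=L_k(\mu)$. The same argument gives $\tr_kL(\mf l_n,\mu)=L(\mf l_k,\mu)$, and with \eqref{eq:upper} this shows that $\tr_kM\in\cO_k$. Finally, by (i), $\tr_k\Delta_n(\mu)$ is generated over $\G_k$ by the highest weight vector. It is $\Delta_k(\mu)$ by the PBW theorem.
\end{proof}

\subsection{Koszul algebras}
Our algebras come with orthogonal idempotents $e_\mu$ such that $A=\bigoplus e_\mu Ae_\nu$, and modules satisfy $M=\bigoplus e_\mu M$. A \emph{grading} of $A$ always means an algebra grading $A=\bigoplus_{i\ge0}A_i$ with $A_0=\bigoplus\C e_\mu$.

A nonnegatively graded module $M$ is \emph{linear} if it has a graded projective resolution whose $i$-th term is generated in degree $i$ for every $i$. By taking a minimal resolution, one sees that this holds exactly when each $\Tor_i^A(A_0,M)$ is concentrated in degree $i$. The algebra $A$ is \emph{Koszul} if $A_0$ is linear. This condition is left-right symmetric, and it implies that $A_0$ and $A_1$ generate $A$. A category whose irreducible objects have projective covers $P_\mu$ is \emph{Koszul} if $\bigoplus_{\mu,\nu}\Hom(P_\mu,P_\nu)$ has a Koszul grading.

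\begin{thm}[{\cite[Theorem 5.1]{Ma}; see also \cite[Theorem 2.1]{Gr}}]\label{thm:input}
Consider a parabolic category $\cO$ of a finite-dimensional reductive Lie algebra, and fix an integral central character, regular or singular. Let $P$ be the direct sum of the indecomposable projectives with this generalized central character. Then $A=\End(P)$ has a grading for which all left and right standard modules are linear.
\end{thm}

Here the right standard modules are the $\Hom(P,\Delta)$ and the left ones are the $\Hom(P,\Delta^\vee)^*$, where $\Delta$ runs over the parabolic Verma modules. They are graded as quotients of $e_\mu A$ and $Ae_\mu$. The theorem is stated in \cite{Ma} for semisimple Lie algebras, but a center acts by scalars and changes nothing. Our normalization of $A_0$ is achieved by an inner automorphism.

\section{Projective covers as unions}\label{sec:proj}

In this section we compare projective covers in different finite ranks and then pass to their union. Lemma \ref{lem:tr}(ii) gives
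\begin{equation}\label{eq:mult}
[M:L_n(\mu)]=[\tr_kM:L_k(\mu)]\qquad(k\le n<\infty,\ \mu\in\cP_k,\ M\in\cO_n).
\end{equation}

\begin{lem}\label{lem:nested}
Let $k\le n<\infty$ and $\mu\in\cP_k$. The Verma flags of $P_k(\mu)$ and $P_n(\mu)$ have the same highest weights, counted with multiplicity. Moreover, $\tr_kP_n(\mu)$ is isomorphic to $P_k(\mu)$ and generates $P_n(\mu)$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:BGG} and from \eqref{eq:mult} with $M=\Delta_n(\nu)$. It shows that $P_k(\mu)$ and $\tr_kP_n(\mu)$ have the same character. Lift $P_k(\mu)\twoheadrightarrow L_k(\mu)$ along $\tr_kP_n(\mu)\twoheadrightarrow L_k(\mu)$. The image of the lift maps nontrivially to $L_n(\mu)$, so it generates $P_n(\mu)$. By Lemma \ref{lem:tr}(i), this image is all of $\tr_kP_n(\mu)$. Since the characters agree, the lift is bijective.
\end{proof}

For each $\mu\in\cP$, fix identifications $P_n(\mu)=\tr_nP_{n+1}(\mu)$ for all finite $n$ with $\mu\in\cP_n$, and define the $\G$-module
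\[
P(\mu)=P_\infty(\mu)=\bigcup_nP_n(\mu).
\]
Whenever $\mu\in\cP_k$, we have $\tr_kP(\mu)=P_k(\mu)$, and this subspace generates $P(\mu)$.

\begin{thm}\label{thm:proj}
For $\mu\in\cP$, the module $P(\mu)$ is a projective cover of $L(\mu)$ in $\cO$. It has a finite Verma flag, and $(P(\mu):\Delta(\nu))=[\Delta(\nu):L(\mu)]$. If $\mu\in\cP_k$, then truncation is an isomorphism
\begin{equation}\label{eq:hom}
\Hom_\G(P(\mu),M)\xrightarrow{\ \sim\ }\Hom_{\G_k}(P_k(\mu),\tr_kM)\qquad(M\in\cO).
\end{equation}
Dually, $P(\mu)^\vee$ is an injective envelope of $L(\mu)$ with a finite costandard flag.
\end{thm}

\begin{proof}
Let $\mu\in\cP_k$. Take a Verma flag of $P_k(\mu)$ with sections $\Delta_k(\nu^1),\dots,\Delta_k(\nu^r)$, listed from the bottom, and lift their highest weight vectors to weight vectors $v_1,\dots,v_r$. For $k\le n\le\infty$, put $F^i_n=\sum_{t\le i}U(\G_n)v_t$, so that $F_n^r=P_n(\mu)$. For finite $n$, Lemma \ref{lem:tr}(i) shows that every positive root vector sends $v_i$ into $F_n^{i-1}$. Hence $F^i_n/F^{i-1}_n$ is a quotient of $\Delta_n(\nu^i)$. Comparing characters by Lemma \ref{lem:nested}, we see that none of these quotients is proper. Passing to the direct limit gives $F^i_\infty/F^{i-1}_\infty\cong\Delta(\nu^i)$. This is a finite Verma flag of $P(\mu)$.

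To see that $P(\mu)\in\cO$, it remains to check semisimplicity over $\mf l$. By Lemma \ref{lem:tr}(i), an $\mf l_n$-highest weight vector of $P_n(\mu)$ is $\mf l_{n'}$-highest for every finite $n'\ge n$. It therefore generates an irreducible module over each $\mf l_{n'}$, and hence over $\mf l$. These $\mf l$-modules span $P(\mu)$.

A homomorphism $P(\mu)\to M$ is a compatible family of elements of the spaces $\Hom_{\G_n}(P_n(\mu),\tr_nM)$, $k\le n<\infty$. The restriction maps between these spaces are injective, because $P_k(\mu)$ generates $P_n(\mu)$. The spaces all have the same finite dimension, by \eqref{eq:BGG} and \eqref{eq:mult}. This proves \eqref{eq:hom}. The right side of \eqref{eq:hom} is exact in $M$, so $P(\mu)$ is projective, and taking $M=L(\mu)$ gives a surjection $P(\mu)\to L(\mu)$.

If a submodule $N\subseteq P(\mu)$ maps onto $L(\mu)$, then $\tr_kN$ maps onto $L_k(\mu)$. So $\tr_kN=P_k(\mu)$ and $N=P(\mu)$. Thus $P(\mu)$ is a projective cover. Finally, \eqref{eq:hom} and \eqref{eq:BGG} show that $[\Delta(\nu):L(\mu)]=\dim\Hom_\G(P(\mu),\Delta(\nu))$ is the number of $i$ with $\nu^i=\nu$.
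\end{proof}

\section{Koszulity of the endomorphism algebra}\label{sec:koszul}

In this section we first treat finitely many ranks at a time, and then choose the gradings coherently. Fix a dominant weight $\la\in X$. For $n\in\N\cup\{\infty\}$, put
\[
\Lambda^\la_n=(W\cdot\la)\cap\cP_n,\qquad
R_{n,\la}=\bigoplus_{\mu,\nu\in\Lambda^\la_n}\Hom_{\G_n}(P_n(\mu),P_n(\nu)).
\]
The following lemma shows that $\Lambda_k^\la$ is finite and that this notation agrees with \cite{ChL}.

\begin{lem}\label{lem:orbit}
Let $n<\infty$ and $\la\in X_n$. Then $\Lambda_n^\la=(W_n\cdot\la)\cap\cP_n$. If also $\la_n=0$, then $\Lambda_n^\la$ consists of all $Y_n$-dominant weights in $W_n\cdot\la$.
\end{lem}

\begin{proof}
If $\nu\in(W\cdot\la)\cap X_n$ and $\nu\ne\la$, then $\nu<s_\alpha\cdot\nu\le\la$ for some simple root $\alpha$. By \eqref{eq:last} applied to $\la-\nu$, the root $\alpha$ belongs to $\G_n$. Induction on the height of $\la-\nu$ gives $\nu\in W_n\cdot\la$. For the second claim, \eqref{eq:last} gives $\nu_n\ge\la_n=0$ for all $\nu\in W_n\cdot\la$.
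\end{proof}

Let $e_\mu$ be the identity of $P(\mu)$, and put $e_{\infty,k}=\sum_{\mu\in\Lambda_k^\la}e_\mu$. By \eqref{eq:hom}, truncation is an isomorphism of algebras
\begin{equation}\label{eq:corner}
\tr_k:\ e_{\infty,k}R_{\infty,\la}e_{\infty,k}\xrightarrow{\ \sim\ }R_{k,\la}.
\end{equation}
We treat it as an identification. Then $R_{1,\la}\subseteq R_{2,\la}\subseteq\cdots$, with union $R_{\infty,\la}$, and a grading of any of these algebras restricts to a grading of each earlier one.

\subsection{Finite rank}

\begin{prop}\label{prop:corner}
For every $n\in\N$, the algebra $R_{n,\la}$ has a grading whose restriction to $R_{k,\la}$ is Koszul for all $k\le n$.
\end{prop}

\begin{proof}
Enlarging $n$, we may assume that $\la_j=0$ for $j\ge n$. By Lemma \ref{lem:orbit}, Theorem \ref{thm:input} applies to $A=R_{n,\la}$, and we give $A$ the resulting grading. Fix $k\le n$. By \eqref{eq:upper}, we can list $\Lambda^\la_n$ as $\mu^1,\dots,\mu^N$ so that larger weights come first and $\Lambda^\la_k=\{\mu^1,\dots,\mu^s\}$. Write $e_r=e_{\mu^r}$ and $I_r=A(e_1+\dots+e_r)A$. The left and right standard modules are
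\[
M_r=(A/I_{r-1})e_r,\qquad M'_r=e_r(A/I_{r-1}).
\]
Multiplication $M_r\otimes_\C M_r'\to I_r/I_{r-1}$ is onto. Both factors have dimension equal to the length $l_r$ of $\Delta_n(\mu^r)$, and $\dim A=\sum_rl_r^2$ by \eqref{eq:BGG}. So these maps are isomorphisms. Put $f=e_1+\dots+e_s$. Then $B=fAf=R_{k,\la}$ is filtered by the graded bimodules $fI_rf$, with sections
\[
fM_r\otimes_\C M'_rf\qquad(1\le r\le s).
\]

The kernel of $Ae_r\to M_r$ is filtered by modules $M_t$ with $t<r$. By induction, the minimal projective resolution of $M_r$ involves only the $Ae_t$ with $t\le r$. This resolution is linear, and $fAe_t=Be_t$ for $t\le s$. Multiplying it by $f$ therefore shows that $fM_r$ is a linear $B$-module for $r\le s$. The same holds for $M_r'f$.

Let $Q$ and $Q'$ be graded projective resolutions of $B_0$ as a left and as a right $B$-module. The complex $Q'\otimes_BB\otimes_BQ$ computes $\Tor^B(B_0,B_0)$. The filtration of its middle factor gives a finite filtration by subcomplexes, with sections $(Q'\otimes_BfM_r)\otimes_\C(M'_rf\otimes_BQ)$. By the K\"unneth formula, the $i$-th homology of such a section is
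\begin{equation}\label{eq:kunneth}
\bigoplus_{a+b=i}\Tor^B_a(B_0,fM_r)\otimes_\C\Tor^B_b(M'_rf,B_0).
\end{equation}
This is concentrated in degree $i$. By the long exact sequences, so is $\Tor_i^B(B_0,B_0)$.
\end{proof}

\begin{rem}\label{rem:input}
The same filtration derives Theorem \ref{thm:input} for $A$ from the finite rank results used in \cite{ChL}. These say that $A$ has a Koszul grading \cite{Ba}, and that $\Ext^i(\Delta_n(\mu),L_n(\nu))=0$ unless $i\equiv\ell(\mu)+\ell(\nu)\pmod 2$, for a length function $\ell$. Take $f=1$. By parity and duality, the $(e_\mu,e_\nu)$-component of \eqref{eq:kunneth} vanishes unless $i\equiv\ell(\mu)+\ell(\nu)$. So all connecting maps vanish, and \eqref{eq:kunneth} is a subquotient of $\Tor_i^A(A_0,A_0)$. Its summands with $b=0$ and with $a=0$ show that $M_r$ and $M'_r$ are linear.
\end{rem}

\subsection{Passage to infinite rank}
A Koszul grading is unique only up to automorphism. For example, $x\mapsto x+xy$, $y\mapsto y$ moves the usual grading of $\C[x,y]/(x^2,y^2)$. The gradings in different ranks must therefore be chosen coherently, and the next lemma makes this a linear problem. We identify a grading with its \emph{Euler derivation}, which is multiplication by $i$ in degree $i$.

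\begin{lem}\label{lem:affine}
Let $A$ be a finite-dimensional Koszul algebra with radical $J$. The Koszul gradings of $A$ are exactly the points of the affine space
\[
D(A)=\{\partial\in\operatorname{Der}(A)\mid \partial e_\mu=0\text{ for all }\mu,\ \ (\partial-1)J\subseteq J^2\}.
\]
Any two of them are conjugate by an automorphism of $A$ that fixes every $e_\mu$.
\end{lem}

\begin{proof}
For any Koszul grading we have $J=A_{\ge1}$ and $J^2=A_{\ge2}$, so its Euler derivation lies in $D(A)$. Conversely, let $\partial\in D(A)$. The Leibniz rule gives $(\partial-i)J^i\subseteq J^{i+1}$ for all $i\ge0$. Since $J$ is nilpotent, $\partial$ is diagonalizable, and its $i$-eigenspace is a complement to $J^{i+1}$ in $J^i$. The eigenspaces thus form a grading, and they identify $A$ with the graded algebra $\bigoplus_iJ^i/J^{i+1}$, compatibly with the $e_\mu$. The latter algebra does not depend on $\partial$. Hence all points of $D(A)$ are conjugate as claimed, and all are Koszul because one is.
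\end{proof}

We can now prove the main theorem of \cite{ChL}.

\begin{thm}\label{thm:main}
Let $\la\in X$ be dominant. Then $R_{\infty,\la}$ is Koszul. More precisely, $R_{\infty,\la}$ and the $R_{k,\la}$ have Koszul gradings for which the isomorphism \eqref{eq:corner} induced by truncation is graded for every $k\ge1$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:corner} and Lemma \ref{lem:affine}, the Koszul gradings of $R_{n,\la}$ form a nonempty finite-dimensional affine space $D_n$ for each $n\in\N$. Each of them is conjugate to the grading of Proposition \ref{prop:corner} by an automorphism that fixes the $e_\mu$, and hence preserves every $R_{k,\la}$ with $k\le n$. So restriction of derivations gives affine maps $D_n\to D_k$.

For fixed $k$, the images of these maps form a decreasing sequence of nonempty affine subspaces of $D_k$. By dimension, the sequence stabilizes at some $D_k'\ne\emptyset$. Taking $n$ large enough for both $k$ and $k+1$ shows that $D'_{k+1}\to D'_k$ is onto. We may therefore choose $\partial_k\in D'_k$ successively so that $\partial_{k+1}$ extends $\partial_k$. This gives a grading of $A=R_{\infty,\la}$ that restricts to a Koszul grading of every $R_{k,\la}$.

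Now $\Tor^A(A_0,A_0)$ is the homology of the reduced bar complex, whose $i$-th term is
\[
(A_{>0})^{\otimes_{A_0}i}=\bigoplus_{\mu^0,\dots,\mu^i}e_{\mu^0}A_{>0}e_{\mu^1}\otimes_\C\cdots\otimes_\C e_{\mu^{i-1}}A_{>0}e_{\mu^i}.
\]
This complex is the union of the reduced bar complexes of the $R_{k,\la}$. An $i$-cycle of degree $j\ne i$ lies in one of them and is a boundary there. Hence $A$ is Koszul.
\end{proof}

\subsection{The super categories}
For $d\in\frac12\Z$, let $\cO(d)$ be the direct summand of $\cO$ on which $K$ acts by $d$. As in \cite{ChL}, let $\overline\cO_{int}(d)$ and $\widetilde\cO_{int}(d)$ be the integral parts of the corresponding parabolic categories over Lie superalgebras of infinite rank. Super duality (\cite{CL,CLW}; see \cite[Chapter 6]{CW}) gives linear equivalences
\[
\cO(d)\xleftarrow{\ \sim\ }\widetilde\cO_{int}(d)\xrightarrow{\ \sim\ }\overline\cO_{int}(d)
\]
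that match the parabolic Verma modules and their irreducible quotients.

\begin{thm}\label{thm:super}
The categories $\cO$, $\cO(d)$, $\overline\cO_{int}(d)$ and $\widetilde\cO_{int}(d)$ are Koszul. In each of them, every irreducible module has a projective cover with a finite Verma flag and an injective envelope with a finite costandard flag.
\end{thm}

\begin{proof}
Let $\mu\in\cP$. The real numbers $x_i=(\mu+\rho)(H_i)$ satisfy $x_{j+1}=x_j-1$ for large $j$. So for large $n$ we have $\mu\in X_n$ and $x_{n+1}\le-|x_i|$ for all $i\le n$. The group $W_n$ acts on the $x_i$, $i\le n$, by signed permutations. Hence the $\G_n$-dominant element of $W_n\cdot\mu$ is dominant for $\G$.

It follows that $\cP$ is the disjoint union of the sets $\Lambda^\la_\infty$ with $\la\in X$ dominant. By \eqref{eq:hom} and central characters in finite rank, $\Hom_\G(P(\mu),P(\nu))=0$ when $\mu$ and $\nu$ lie in different orbits. So the algebras attached to $\cO$ and $\cO(d)$ are direct sums of algebras $R_{\infty,\la}$, and Theorems \ref{thm:proj} and \ref{thm:main} give all the claims for these categories. Super duality transfers Koszulity and the projective covers to the other two categories. Restricted duals give their injective envelopes.
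\end{proof}

\end{document}
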